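\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{\bf INTEGRABILITY IN BINARY NONLINEARIZATION\\ OF GENERAL LAX PAIRS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bargmann symmetry constraint is analyzed for an arbitrary hierarchy of
commuting zero curvature equations. The nonlinearized spatial and temporal
systems are shown to be Hamiltonian, with all Hamiltonians given by one
formula. Their integrability is proved under two conditions which are checked
at the vacuum, and only the first is needed for the full matrix algebra. No
special form of the spectral problem, no $r$-matrix and no Hamiltonian operator
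is assumed. The result is applied to general two-by-two hierarchies and to the
Heisenberg hierarchies of all simple Lie algebras. A non-integrable example
shows that the first condition cannot be omitted.
\end{abstract}

\section{Introduction}

Binary nonlinearization \cite{MaStrampp} expresses the potential of a soliton
hierarchy through eigenfunctions and adjoint eigenfunctions, and so turns the
Lax pairs into finite dimensional nonlinear systems. Ma and Fuchssteiner
\cite{MaFuchssteiner} stated for a general hierarchy that these systems are
Liouville integrable. Their outline of a proof presupposes a Hamiltonian form,
the reason for which they left as an open problem, and it does not establish
that enough of the integrals are independent.

Complete proofs have since been given for many particular spectral problems,
among them the three-by-three AKNS \cite{MFO}, $N$-wave \cite{MaZhouZX} and
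multicomponent AKNS \cite{MaZhouRG} problems. Zhou \cite{Zhou} treated a large
class with symplectic and cyclic symmetries in a unified way. These proofs rest
on explicit integrals, usually produced by a Lax matrix with an $r$-matrix as
in the loop algebra approach \cite{AHP}. The survey \cite{Ma} describes a
rigorous general theory as a future task, and we know of no integrability
theorem in which the spectral problem is left unspecified.

Such a theorem is proved here. Its Hamiltonian part answers the above open
problem. That part is an instance of the principle of Bogoyavlenskii and Novikov
\cite{BN} and Mokhov \cite{Mokhov} on stationary points of an integral, applied
to the Lagrangian form of constrained flows \cite{AW}. The principal new point
is the completeness of the resulting Hamiltonians. We show that near the vacuum
the zero curvature equations force them to degenerate into an argument shift
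system of Mishchenko and Fomenko \cite{MF}, whatever the spectral problem is.
We also show that the statement of \cite{MaFuchssteiner} is false without some
additional hypothesis.

\section{Binary nonlinearization of a general hierarchy}

Let $G\subset GL_s(\C)$ be a connected non-abelian reductive algebraic group
containing the scalars, and let $\g$ be its Lie algebra, equipped with the
trace form. Write $r$ for the rank of $\g$ and $M\ge2$ for the largest degree
of its basic invariant polynomials. Let $\mathcal B$ be the algebra of
polynomials in $u_x,u_{xx},\dots$ with coefficients holomorphic in the vector
potential $u$, and put $\partial=d/dx$.

Fix a $\g$-valued matrix $U(u,\lambda)$ and a function $h(u)$, both free of
derivatives of $u$. By a {\bf hierarchy} we mean a family of equations
$u_{t_a}=K_a$ over $\mathcal B$, whose evolutionary derivations $D_a$ satisfy
\begin{equation}\label{hier}
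D_aU-\partial V^{(a)}+[U,V^{(a)}]=0,\qquad [D_a,D_b]=0,\qquad
D_ah=\partial\sigma_a .
\end{equation}
Here $V^{(a)}(\lambda)\in\g\otimes\mathcal B$ and $\sigma_a\in\mathcal B$, and
$U,V^{(a)}$ are holomorphic in $\lambda$ near the eigenvalues used below. In
the setting $K_n=JG_n$ of \cite{MaFuchssteiner}, $h$ is the conserved density
with gradient $G_0$. We always adjoin the translation
$(K,V,\sigma)=(u_x,U,h)$, labelled $a=x$, and the trivial members
$(0,c(\lambda)Z,0)$, where $c$ is a polynomial and $Z$ is central in $\g$.
Taking linear combinations, we let $a$ run over a vector space $\mathcal A$.

Choose distinct eigenvalues $\lambda_1,\dots,\lambda_N$ and vectors
$\phi_j,\psi_j\in\C^s$. Let $\mu_j=\mu(\phi_j,\psi_j)$ be the orthogonal
projection of $\phi_j\psi_j^T$ onto $\g$, and write $U_j,V_j^{(a)}$ for the
values at $\lambda=\lambda_j$. The Bargmann symmetry constraint reads
\begin{equation}\label{constraint}
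E:=\frac{\partial\mathcal H}{\partial u}=0,\qquad
\mathcal H(u,\mu)=\sum_{j=1}^N\tr(\mu_jU_j)-h(u).
\end{equation}
Let $u=f(\mu)$ solve it on a domain in $\g^N$ on which the Hessian
$\mathcal H''=\partial E/\partial u$ is invertible. The nonlinearized Lax
systems are
\begin{equation}\label{flows}
\phi_{jt_a}=V_j^{(a)}\phi_j,\qquad \psi_{jt_a}=-V_j^{(a)T}\psi_j,\qquad
1\le j\le N .
\end{equation}
For $a=x$ and $u=f$ this is the spatial system, with vector field $X_x$. The
temporal systems are taken under its control, which means that $\partial^ku$ is
replaced by $X_x^kf$. We denote their vector fields by $X_a$, and use the same
letter for the vector fields $X_a\mu_j=[V_j^{(a)},\mu_j]$ on $\g^N$. With the
same replacement we define
\begin{equation}\label{Fa}
F_a=\sum_{j=1}^N\tr(\mu_jV_j^{(a)})-\sigma_a
   =\sum_{j=1}^N\psi_j^TV_j^{(a)}\phi_j-\sigma_a .
\end{equation}

We say that the constraint has a {\bf vacuum} if the domain of $f$ contains
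$\mu=0$. Such a solution $f$ exists precisely when $h$ has a nondegenerate
critical point, which we place at $u=0$. The phase space is then the component
of the origin in the part of $\C^{2sN}$ where $f$ is defined. We introduce two
conditions.

\medskip\noindent
{\bf (A)} For every $j$ there are a Cartan subalgebra $\ft_j\subset\g$ and a
holomorphic germ $g_j(z)\in G$, $g_j(0)=1$, such that
\[
w_j^{(a)}(z):=g_j(z)^{-1}\,V^{(a)}(\lambda_j+z)\big|_{u\equiv0}\;g_j(z)\in\ft_j
\qquad\text{for all } a\in\mathcal A .
\]
Moreover, the Taylor coefficients of order less than $M$ of
$w_1^{(a)},\dots,w_N^{(a)}$ can be prescribed arbitrarily by the choice of $a$.

\medskip\noindent
{\bf (B)} Let $e_\alpha$ be root vectors for $\ft_j$ with
$\tr(e_\alpha e_{-\alpha})=1$. For all $j$ and all roots $\alpha$,
\[
\kappa_{j\alpha}:=\sum_{k,l}
\tr\Bigl(e_{-\alpha}\frac{\partial U_j}{\partial u_k}\Bigr)
\bigl((h'')^{-1}\bigr)_{kl}
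\tr\Bigl(e_{\alpha}\frac{\partial U_j}{\partial u_l}\Bigr)\Big|_{u=0}\ne0 .
\]

Condition (A) asks for sufficiently many flows, and (B) asks that each root
direction be coupled to the potential.

Two integers depend only on $G\subset GL_s(\C)$. For a generic pair
$(\phi,\psi)$, let $2\ell$ be the dimension of the adjoint orbit of
$\mu(\phi,\psi)$. Let $\rho$ be the number of independent functions
$p(\mu(\phi,\psi))$, where $p$ is an invariant polynomial on $\g$. For
$\g=gl_s$ and $sp_s\oplus\C$ one has $(\ell,\rho)=(s-1,1)$, and for
$\g=so_s\oplus\C$, $s\ge3$, one has $(\ell,\rho)=(s-2,2)$. In all these cases
$\ell+\rho=s$.

\medskip\noindent
{\bf Main Result:} {\it
{\rm(i)} For every hierarchy (\ref{hier}), each system (\ref{flows}) is
Hamiltonian:
\[
\phi_{jt_a}=\frac{\partial F_a}{\partial\psi_j},\qquad
\psi_{jt_a}=-\frac{\partial F_a}{\partial\phi_j}.
\]
It commutes with the spatial system, and along their common solutions $u=f$
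satisfies $u_{t_a}=K_a$.

\smallskip\noindent
{\rm(ii)} Suppose that there is a vacuum at which {\rm(A)} and {\rm(B)} hold.
Then the $F_a$ are in involution, and exactly $d=N(\ell+\rho)$ of them are
functionally independent. If $\ell+\rho=s$, all systems (\ref{flows}) are
therefore Liouville integrable with the integrals (\ref{Fa}).

For arbitrary $G$, the $F_a$ and the $G$-invariant polynomials of the
individual pairs $(\phi_j,\psi_j)$ provide $2sN-d$ independent integrals, all
commuting with the $F_a$. Hence the systems (\ref{flows}) are integrable in the
non-commutative sense of Nekhoroshev \cite{Nekh}. They are also Liouville
integrable in an invariant neighbourhood of each generic point.

\smallskip\noindent
{\rm(iii)} For $\g=gl_s$ the conclusion of {\rm(ii)} holds without {\rm(B)},
and with $M$ replaced by $1$ in {\rm(A)}.}

\medskip\noindent
{\bf Proof:} {\it Step 1. Hamiltonian structure.}
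Regard $u$ and $\mu\in\g^N$ as independent at first, and extend the derivations
by $\partial\mu_j=[U_j,\mu_j]$ and $D_a\mu_j=[V_j^{(a)},\mu_j]$. Let $\delta$
be the Gateaux derivative along an arbitrary variation $\delta u=\eta(x)$, with
$\delta\mu=0$. Put
\[
\theta=\sum_j\tr(\mu_j\,\delta V_j^{(a)})-\delta\sigma_a
      =\sum_{k\ge0}\theta_k\cdot\partial^k\eta .
\]
Varying the zero curvature equation gives
$\partial\delta V^{(a)}-[U,\delta V^{(a)}]=\delta(D_aU)+[\delta U,V^{(a)}]$.
We also have $\sum_j\tr(\mu_jD_aU_j)-D_ah=E\cdot K_a$. Therefore
\begin{equation}\label{noether}
\partial\theta=\delta(E\cdot K_a)+\sum_j\tr\bigl([V_j^{(a)},\mu_j]\,\delta U_j\bigr)
=(D_aE)\cdot\eta+E\cdot\delta K_a .
\end{equation}
Now substitute $\partial^ku=X_x^kf$, so that $E=0$. If $\theta_k$ were the last
nonzero coefficient of $\theta$, the left side of (\ref{noether}) would contain
$\theta_k\cdot\partial^{k+1}\eta$. The right side contains no derivative of
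$\eta$. Hence all $\theta_k$ vanish, and then $D_aE=0$ as well.

The vanishing of the $\theta_k$ gives
\begin{equation}\label{grad}
dF_a=\sum_j\tr(V_j^{(a)}d\mu_j)+\sum_k\theta_k\cdot d(X_x^kf)
    =\sum_j\tr(V_j^{(a)}d\mu_j),
\end{equation}
which is the asserted Hamiltonian form. Differentiating $E(f(\mu),\mu)=0$ along
$X_a$ and subtracting $D_aE=0$, we get $\mathcal H''(X_af-K_a)=0$. Thus
$X_af=K_a$. Finally, (\ref{hier}) gives $X_xF_a=E\cdot K_a=0$, so that
$[X_a,X_x]=0$. This proves (i). It also shows that $X_a$ acts as $D_a$ on
every element of $\mathcal B$ after the substitution.

\smallskip\noindent
{\it Step 2. Involution.}
By (\ref{hier}) and the Jacobi identity, the matrix
\[
R_{ab}=D_aV^{(b)}-D_bV^{(a)}-[V^{(a)},V^{(b)}]
\]
satisfies $\partial R_{ab}=[U,R_{ab}]$. Since $U$ contains no derivatives,
comparison of highest derivatives shows that $R_{ab}$ depends on $\lambda$
only. All $X_a$ vanish at $\mu=0$, and the vacuum values of the $V^{(a)}$
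commute near each $\lambda_j$ by (A). Evaluation at $\mu=0$ thus gives
$R_{ab}=0$ there. Consequently the matrices
$W_j^{(a)}(\mu,z)=g_j^{-1}V^{(a)}(\lambda_j+z)g_j$ satisfy
\begin{equation}\label{flat}
X_aW_j^{(b)}-X_bW_j^{(a)}=[W_j^{(a)},W_j^{(b)}].
\end{equation}
At $z=0$ this says that the flows (\ref{flows}) commute. So $\{F_a,F_b\}$ is
constant, and it vanishes at the origin.

Part (iii) now follows by the lowest order argument familiar from special cases
\cite{Zhou}. By (\ref{grad}), the quadratic part of $F_a$ is
$\sum_j\psi_j^Tw_j^{(a)}(0)\phi_j$. For $\g=gl_s$, in bases diagonalizing the
$\ft_j$, these parts include all $sN$ products $\phi_{ij}\psi_{ij}$, which are
independent. For other $\g$ the quadratic parts give at most $Nr$ functions,
and we must go further.

\smallskip\noindent
{\it Step 3. The leading terms near the vacuum.}
Write $\mu_j=\nu_j+\sum_\alpha\mu_{j\alpha}e_\alpha$ with $\nu_j\in\ft_j$, and
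$X_a=X_a^0+X_a^1+\cdots$, where $X_a^k$ raises the degree in $\mu$ by $k$. Each
coordinate $y$ satisfies $X_a^0y=\chi(a)y$. Here
$\chi(a)=\alpha(w_i^{(a)}(0))$ for $y=\mu_{i\alpha}$, and $\chi=0$ for the
coordinates of the $\nu_i$.

Fix $j$. Let $v_a(z)$ be the $e_\alpha$-component of the coefficient of $y$ in
the linear part of $W_j^{(a)}$. For $\alpha=0$ we mean its $\ft_j$-component.
The linear part of (\ref{flat}) is
\begin{equation}\label{lin}
\bigl(\chi(a)-\alpha(w_j^{(a)}(z))\bigr)v_b(z)
=\bigl(\chi(b)-\alpha(w_j^{(b)}(z))\bigr)v_a(z).
\end{equation}
Take $y=\mu_{j\alpha}$, divide by $z$ and let $z\to0$. By (A) we can choose $a$
with $\alpha(\dot w_j^{(a)}(0))=1$, the dot denoting $d/dz$. We obtain
\[
v_b(0)=\gamma_\alpha\,\alpha(\dot w_j^{(b)}(0))\qquad\text{for all }b\in\mathcal A,
\]
with $\gamma_\alpha$ independent of $b$. Linearizing (\ref{constraint}) gives
$v_x(0)=\kappa_{j\alpha}$. Hence $\gamma_\alpha\ne0$ by (B).

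Let $\mathcal A_0$ consist of those $b$ for which $w_i^{(b)}(0)=0$ for all $i$.
For $b\in\mathcal A_0$ we have $X_b^0=0$, and the right side of (\ref{lin})
vanishes at $z=0$. By (A), $v_b(0)$ can then be nonzero only if
$y=\mu_{j\alpha}$, or if $\alpha=0$ and $y$ is a coordinate of some $\nu_i$.
Thus, up to terms of degree at least two in $(\mu,z)$,
\begin{equation}\label{lead}
W_j^{(b)}=zB+\Gamma_b,\qquad
\Gamma_b=\sum_\alpha\gamma_\alpha\,\alpha(B)\,\mu_{j\alpha}e_\alpha+\tau_b
\qquad(b\in\mathcal A_0).
\end{equation}
Here $B=\dot w_j^{(b)}(0)$ can be any element of $\ft_j$, and $\tau_b\in\ft_j$
is linear in $\nu_1,\dots,\nu_N$. Also $X_b^1\mu_j=[\Gamma_b,\mu_j]$.

By (\ref{grad}), $\Gamma_b$ is the $\mu_j$-gradient of a quadratic form, whence
$\gamma_{-\alpha}=-\gamma_\alpha$. For $a,b\in\mathcal A_0$ the quadratic part
of (\ref{flat}) at $z=0$ is
\[
X_a^1\Gamma_b-X_b^1\Gamma_a=[\Gamma_a,\Gamma_b].
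\]
Let $\alpha,\beta,\alpha+\beta$ be roots. Choose
$(\alpha(B),\beta(B))=(1,0)$ for $a$ and $(0,1)$ for $b$. The coefficient of
$\mu_{j\alpha}\mu_{j\beta}[e_\alpha,e_\beta]$ then gives
\[
\gamma_{\alpha+\beta}(\gamma_\alpha+\gamma_\beta)=\gamma_\alpha\gamma_\beta,
\qquad\text{i.e.}\qquad
\gamma_{\alpha+\beta}^{-1}=\gamma_\alpha^{-1}+\gamma_\beta^{-1}.
\]
By induction on the height of roots, there is $C_j\in\ft_j$ with
$\alpha(C_j)=\gamma_\alpha^{-1}$ for all $\alpha$. This element is regular, and
$[C_j,\Gamma_b]=[B,\mu_j]$. It follows that
\begin{equation}\label{horiz}
\nabla_b\Lambda_j=0,\qquad\text{where}\quad
\Lambda_j=zC_j+\mu_j,\quad \nabla_b=X_b^1-\ad(zB+\Gamma_b).
\end{equation}

\smallskip\noindent
{\it Step 4. Relations among the flows.}
Let $d$ be the generic rank of the vector fields (\ref{flows}). Choose
$a_1,\dots,a_n$, $n=NMr$, whose Taylor data in (A) form a basis. Let $\Bbbk$ be
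the field of rational functions of all $\phi_j,\psi_j$. Scale $\phi_j,\psi_j$
by $\sqrt\eps$ and $z$ by $\eps$. Then the $X_a$ become commuting derivations
$\tilde X_a$ of $\Bbbk((\eps))$ with the same rank, and (\ref{flat}) holds for
them with
\[
\tilde W_j^{(a)}=W_j^{(a)}(\eps\mu,\eps z)\in\g\otimes\Bbbk[z][[\eps]].
\]
The space of relations
\[
\mathcal R=\Bigl\{c\in\Bbbk((\eps))^n:\ \sum_ic_i\tilde X_{a_i}=0\Bigr\}
\]
has dimension at least $n-d$. To $c$ we attach the $N$-tuple $L(c)$ with
entries $L_j(c)=\sum_ic_i\tilde W_j^{(a_i)}$.

Suppose that $c$ has order $0$ in $\eps$. The coefficient of $\eps^k$ in
$L_j(c)$ has degree at most $k$ in $z$. Its $z^k$-term is the $k$-th Taylor
term of $\sum_ic_i(0)w_j^{(a_i)}$, which is nonzero for some $j$ and some
$k<M$. So $L(c)$ has order between $0$ and $M-1$, and its leading coefficient
has degree less than $M$ in $z$.

Let $\mathcal R^\circ$ be the set of $c\in\mathcal R$ for which $L(c)$ has no
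negative powers of $\eps$. By the preceding paragraph it lies between the
lattice $\mathcal R\cap\Bbbk[[\eps]]^n$ and $\eps^{-M}$ times this lattice. It
is therefore a free $\Bbbk[[\eps]]$-module of rank $\dim\mathcal R$. Hence
\[
\mathcal L=\{L(c)|_{\eps=0}:c\in\mathcal R^\circ\}
\cong\mathcal R^\circ/\eps\mathcal R^\circ
\]
has dimension at least $n-d$ over $\Bbbk$. We claim that each
$(L_1,\dots,L_N)\in\mathcal L$ satisfies
\begin{equation}\label{limit}
\deg_zL_j<M,\qquad L_j(0)\phi_j=0,\quad L_j(0)^T\psi_j=0,\qquad
[\Lambda_j,L_j]=0 .
\end{equation}
The degree bound has been shown, and the conditions at $z=0$ come from the
definition of $\mathcal R$.

For the last condition, let $c\in\mathcal R$. Since the derivations commute,
$\tilde X_bc\in\mathcal R$. By (\ref{flat}),
\[
(\tilde X_b-\ad\tilde W_j^{(b)})L_j(c)
=L_j(\tilde X_bc)+\sum_ic_i\tilde X_{a_i}\tilde W_j^{(b)}=L_j(\tilde X_bc).
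\]
For $b\in\mathcal A_0$ the operator on the left is $\eps\nabla_b+O(\eps^2)$ by
(\ref{lead}). So the space of $j$-th entries of elements of $\mathcal L$ is
stable under $\nabla_b$. By (\ref{horiz}), so is the space of all commutators
$Y=[\Lambda_j,L_j]$.

If the latter space is not zero, take $Y$ of maximal degree in it, with leading
coefficient $Y_*\ne0$. Since $\nabla_b$ cannot raise this degree, $[B,Y_*]=0$
for all $B\in\ft_j$. Thus $Y_*\in\ft_j\otimes\Bbbk$. On the other hand, for each
basic invariant $p$ the gradient $p'(\Lambda_j)$ commutes with $\Lambda_j$, so
$\tr(Yp'(\Lambda_j))=0$. The highest power of $z$ gives $\tr(Y_*p'(C_j))=0$.
The $p'(C_j)$ form a basis of $\ft_j$ because $C_j$ is regular. Hence $Y_*=0$,
a contradiction. This proves (\ref{limit}).

\smallskip\noindent
{\it Step 5. The number of solutions of (\ref{limit}).}
We drop the index $j$. The dimension of the solution space over $\Bbbk$ is at
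most its dimension at any single complex point $(\phi,\psi)$. We use the
following form of the completeness of argument shifts
\cite[Theorem 2.4, Corollary 2.2, Lemma 1.2]{PY}, which builds on
\cite{MF,Bolsinov}:

\smallskip\noindent
{\it If $C\in\g$ is regular and $\mathcal O$ is a semisimple adjoint orbit,
then there is $\xi\in\mathcal O$ such that the centralizers of the regular
elements of the form $zC+\xi$ span a space of dimension
$r+\frac12\dim\mathcal O$.}

\smallskip\noindent
In a suitable basis $G$ is stable under Hermitian conjugation. Then
$\mu(\phi,\bar\phi)$ is Hermitian, and so semisimple. The real subspace
$\psi=\bar\phi$ is Zariski dense, so it contains a point at which $\ell$ and
$\rho$ take their generic values. Moving this point by $G$, we arrange that
$\mu$ is the element $\xi$ above.

The polynomial solutions of $[zC+\mu,L]=0$ form a free $\C[z]$-module of rank
$r$. Take a minimal basis \cite{Forney}, of degrees $m_1,\dots,m_r$. Its members
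are linearly independent at every $z$, and a combination with polynomial
coefficients $c_i$ has degree $\max_i(\deg c_i+m_i)$. The $r$ independent
solutions $p'(zC+\mu)$ have degree less than $M$, so all $m_i<M$. The solutions
of degree less than $M$ therefore form a space of dimension $Mr-\sum m_i$.

The span of the $\sum(m_i+1)$ coefficients of the basis contains the
centralizer of every regular $zC+\mu$. The quoted result thus gives
$\sum m_i\ge\ell$. Further, the map $L\mapsto(L(0)\phi,-L(0)^T\psi)$ sends
$p'(zC+\mu)$ to the Hamiltonian vector field of $p(\mu)$, so it has rank at
least $\rho$. Hence (\ref{limit}) has at most $Mr-\ell-\rho$ independent
solutions for each $j$. With Step 4 we obtain $NMr-d\le N(Mr-\ell-\rho)$, that
is,
\begin{equation}\label{lower}
d\ge N(\ell+\rho).
\end{equation}

\smallskip\noindent
{\it Step 6. Integrability.}
The rest is the usual argument for functions of a moment map, cf.\ \cite{BJ}.
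At a generic point let $T$ be the tangent space to the orbit of $G^N$. Its
dimension is the rank of the moment map $(\mu_1,\dots,\mu_N)$. This equals
$N(2\ell+\rho)$, because each level set of the invariant polynomials on $\g$
consists of finitely many orbits. The symplectic form on $T$ is pulled back
from the adjoint orbits and has rank $2N\ell$. So the maximal isotropic
subspaces of $T$ have dimension $N(\ell+\rho)$.

The span $D$ of the $X_a$ is isotropic and lies in $T$. By (\ref{lower}) it is
maximal. Thus $d=N(\ell+\rho)$ and $T\cap D^\perp=D$, where $\perp$ denotes the
symplectic complement.

The $G$-invariant polynomials of the pairs $(\phi_j,\psi_j)$ are integrals
because $D\subset T$. At a generic point the common kernel of their
differentials is $T$, since on the real subspace $\psi_j=\bar\phi_j$ they
separate the orbits of a compact form of $G^N$. Together with the $dF_a$, the
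common kernel is $T\cap D^\perp=D$. This gives $2sN-d$ independent integrals.

The Hamiltonian vector fields of the invariants span $T^\perp$, on which the
symplectic form has rank $2N(s-\ell-\rho)$ and kernel $T\cap T^\perp$. Near a
generic value of the invariants, the Darboux theorem for Poisson manifolds
gives $N(s-\ell-\rho)$ commuting functions of them whose vector fields are
independent modulo $T$. These functions are defined on an open set invariant
under all flows. They complete the $F_a$ to $sN$ independent integrals in
involution. \hfill$\Box$

\medskip
If all data are real, the $F_a$ are real and their generic rank is attained on
a dense open set of real points. So the result also applies to the real phase
space used in \cite{MaFuchssteiner}.

\section{The cases of two-by-two and Heisenberg hierarchies}

At $\mu=0$ the zero curvature equations say that the vacuum values of all
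$V^{(a)}$ commute with $U(0,\lambda)$. The first half of (A) is therefore
automatic if the $U(0,\lambda_j)$ are regular semisimple. The second half is an
interpolation property.

\medskip\noindent
{\bf Corollary:} {\it Consider any two-by-two hierarchy (\ref{hier}) which is
rational in $\lambda$ and whose constraint has a vacuum. Suppose that
$U(0,\lambda)$ has distinct eigenvalues for some $\lambda$, and that the
traceless parts of the vacuum values of the $V^{(a)}$ span an infinite
dimensional space. Then for every $N$ and generic $\lambda_1,\dots,\lambda_N$,
all nonlinearized Lax systems are Liouville integrable with the integrals
(\ref{Fa}).}

\medskip\noindent
{\bf Proof:} These traceless parts are multiples of the traceless part of
$U(0,\lambda)$ by rational functions $c_a(\lambda)$. For $N$ linearly
independent $c_a$ we have $\det(c_a(\lambda_j))\not\equiv0$. The trivial members
supply the scalar parts, and so (iii) applies. \hfill$\Box$

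\medskip
This covers at once the known AKNS and Kaup--Newell cases, with $h=u_1u_2$, and
the KdV case, with $h=u^2$.

Next let $e_0,e_\pm$ be the standard basis of $sl_2$, acting irreducibly in
dimension $s\ge3$, and let $\g=sl_2\oplus\C$. For the AKNS hierarchy with
\[
U=-\lambda e_0+u_1e_++u_2e_-,\qquad h=u_1u_2,
\]
the vacuum values are $-\lambda^ne_0$, $n\ge0$. Conditions (A) and (B) hold for
all distinct eigenvalues, and $(\ell,\rho)=(1,2)$. For $s=3$ we recover the
example of \cite{MaFuchssteiner,MFO}. For $s\ge4$, Step 6 shows that at most
$3N<sN$ commuting functions of the $\mu_j$ are independent. The additional
integrals in (ii) are then indispensable.

For an example of arbitrary rank, let $\g=\g_1\oplus\C$, where $\g_1$ is any
simple Lie algebra in any nontrivial representation. Let $A,Q$ be regular
elements of a Cartan subalgebra $\ft\subset\g_1$, and put
\[
U=\lambda S,\qquad S=e^{\ad u}A,\qquad u=\sum_\alpha u_\alpha e_\alpha,\qquad
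h=\tr(QS).
\]
For each $B\in\ft$ the dressing method \cite{DS} gives a local solution
$V=\sum_{i\ge0}V_i\lambda^{-i}$ of $V_x=[U,V]$ which is conjugate to $B$ and
equals $B$ at $u\equiv0$. It yields the commuting flows of the Heisenberg
hierarchy,
\[
S_{t_{n,B}}=\partial V_n,\qquad V^{(n,B)}=\lambda(\lambda^nV)_+,\qquad
\sigma_{n,B}=\tr(QV_n),\qquad n\ge0 .
\]
The vacuum values are $\lambda^{n+1}B$. By Hermite interpolation, (A) holds for
all distinct nonzero $\lambda_j$. Furthermore
\[
h=\tr(QA)+\sum_{\alpha>0}\alpha(A)\alpha(Q)u_\alpha u_{-\alpha}+\cdots,\qquad
U=\lambda A-\lambda\sum_\alpha\alpha(A)u_\alpha e_\alpha+\cdots,
\]
so that $\kappa_{j\alpha}=-\lambda_j^2\,\alpha(A)/\alpha(Q)\ne0$. Thus (ii)
applies. The constraint here is $[S,\,Q-\sum_j\lambda_j\mu_j]=0$. It defines $S$
as an algebraic function of the eigenfunctions, and we did not have to solve
it.

\section{The case of a degenerate vacuum}

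We now give a Hamiltonian hierarchy of the form considered in
\cite{MaFuchssteiner} whose nonlinearized spatial system is not integrable.
Write $E_{ik}$ for the matrix units. Let
\[
U=\lambda A+u,\qquad A=E_{66},\qquad u\in gl_6,
\]
and let $v$ be the upper left five-by-five block of $u$. There is a unique local
solution $V=A+\sum_{i\ge1}V_i\lambda^{-i}$ of $V_x=[U,V]$ with $V^2=V$. Its
coefficients are variational derivatives, and the flows
\[
K_n=[A,V_{n+1}]=JV_n,\qquad J=\partial-\ad u,\qquad V^{(n)}=(\lambda^nV)_+,
\qquad n\ge1,
\]
commute, by the dressing method \cite{DS}. They leave $v$ fixed. By the
uniqueness of $V$ they are covariant under $GL_5$-valued gauge transformations.

To choose the initial flow, take the quadratic form
\[
P(m)=\tfrac12\tr m^2+m_{23}(m_{21}+m_{54})+m_{13}m_{45}
\]
on $gl_6$. Its gradient with respect to the trace form is
\[
P'(m)=m+m_{23}(E_{12}+E_{45})+(m_{21}+m_{54})E_{32}+m_{13}E_{54}+m_{45}E_{31}.
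\]
This is the identity plus a nilpotent map. So $P$ has a nondegenerate Legendre
transform $h$, and $h'(u)=u+\zeta(v)$ with $\zeta$ linear and $gl_5$-valued. Put
\[
K_0=Jh'(u)=u_x+\zeta_x-[u,\zeta],\qquad V^{(0)}=U+\zeta .
\]
In the notation of \cite{MaFuchssteiner}, the modification term is
$\Delta_0=U+\zeta-A$. The flow $K_0$ is a translation plus a gauge
transformation whose parameter is fixed by every $K_n$, $n\ge1$. It therefore
commutes with them. Moreover
\[
D_0h=\tfrac12\,\partial\tr\bigl(h'(u)^2\bigr),\qquad
D_nh=-\partial\tr(AV_{n+1}),\quad n\ge1 .
\]
Hence (\ref{hier}) holds and there is a vacuum. The vacuum values are diagonal,
but the interpolation property in (A) fails.

\medskip\noindent
{\bf Proposition:} {\it For all $N$ and all eigenvalues, the nonlinearized
spatial system of this hierarchy has no $6N$ independent rational integrals in
involution. For $N=1$ it has no such set of integrals holomorphic near the
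origin either.}

\medskip\noindent
{\bf Proof:} The constraint gives $u=P'(m)$ with $m=\sum_j\phi_j\psi_j^T$, and
the Hamiltonian is $\sum_j\lambda_j\phi_{6j}\psi_{6j}+P(m)$. There is the
solution
\[
\phi_1=(x,1,0,0,0,0)^T,\qquad \psi_1=(0,0,1,0,0,0)^T,\qquad
\phi_j=\psi_j=0\quad(j>1),
\]
on which $u=xE_{13}+E_{23}+E_{12}+E_{45}+xE_{54}$. The variational equations
along it contain the closed subsystem
\[
(\delta\phi_{41})_x=\delta\phi_{51},\qquad (\delta\phi_{51})_x=x\,\delta\phi_{41}.
\]
This is the Airy equation, whose differential Galois group over $\C(x)$ is
$SL_2(\C)$. The Galois group of the full variational equations maps onto it, so
its identity component is not abelian. By the theorem of Morales-Ruiz and Ramis
\cite{MR}, Liouville integrability with rational integrals would make this
component abelian. This proves the first assertion.

For $N=1$ the terms $\lambda_1\phi_{61}\psi_{61}$ and $P$ commute. On jets at the
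origin they act as the semisimple and nilpotent parts of the Hamiltonian vector
field. Every holomorphic integral therefore commutes with the homogeneous
quartic $P$. By Ziglin's lemma \cite{Ziglin}, six independent integrals can be
replaced by polynomials in them whose lowest homogeneous parts are independent.
If the integrals are in involution, these parts commute with each other and
with $P$. This contradicts the first assertion for $\lambda_1=0$.
\hfill$\Box$

\section{Concluding remarks}

The Hamiltonian structure of the nonlinearized Lax systems comes from the
conservation law for $h$ alone, and does not require the soliton equations to
be Hamiltonian. Integrability needs more. When (A) and (B) hold, it follows
from an inspection of the vacuum, and no Lax matrix of the constrained flows
has to be found. In higher rank, (A) generally calls for the flows generated by
all solutions of $V_x=[U,V]$. The conclusion then applies in particular to the
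series of flows generated by any one of them.

Our result does not contain every known special case. Higher order constraints
\cite{LiMa} and Neumann constraints are not treated. When $\ell+\rho<s$, the
non-commutative set of integrals is defined on the whole phase space, but the
commuting set is constructed only near generic values of the invariants.

Two {\bf open problems} remain. The first is to find a criterion at vacua where
(A) fails. It would have to separate the integrable multicomponent AKNS
constraints \cite{MaZhouRG} from the example of Section 4. The second is
whether (A) alone implies integrability for every reductive $\g$, as it does for
$gl_s$, possibly with integrals other than (\ref{Fa}).

\begin{thebibliography}{99}
\bibitem{AHP} M.R. Adams, J. Harnad and E. Previato,
{\em Commun. Math. Phys.} {\bf 117}, 451 (1988).
\bibitem{AW} M. Antonowicz and S. Rauch-Wojciechowski,
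{\em J. Math. Phys.} {\bf 33}, 2115 (1992).
\bibitem{BN} O.I. Bogoyavlenskii and S.P. Novikov,
{\em Funct. Anal. Appl.} {\bf 10}, 8 (1976).
\bibitem{Bolsinov} A.V. Bolsinov, {\em Math. USSR-Izv.} {\bf 38}, 69 (1992).
\bibitem{BJ} A.V. Bolsinov and B. Jovanovi\'c,
{\em Ann. Global Anal. Geom.} {\bf 23}, 305 (2003).
\bibitem{DS} V.G. Drinfeld and V.V. Sokolov,
{\em J. Soviet Math.} {\bf 30}, 1975 (1985).
\bibitem{Forney} G.D. Forney, {\em SIAM J. Control} {\bf 13}, 493 (1975).
\bibitem{LiMa} Y.S. Li and W.X. Ma,
{\em Chaos, Solitons \& Fractals} {\bf 11}, 697 (2000).
\bibitem{Ma} W.X. Ma, The theory of binary nonlinearization and its
applications to soliton equations, arXiv:nlin/0112026.
\bibitem{MaFuchssteiner} W.X. Ma and B. Fuchssteiner, Binary nonlinearization
of Lax pairs, in {\em Nonlinear Physics: Theory and Experiment}, eds.
E. Alfinito et al. (World Scientific, Singapore, 1996); arXiv:solv-int/9605009.
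\bibitem{MFO} W.X. Ma, B. Fuchssteiner and W. Oevel,
{\em Physica} A {\bf 233}, 331 (1996).
\bibitem{MaStrampp} W.X. Ma and W. Strampp,
{\em Phys. Lett.} A {\bf 185}, 277 (1994).
\bibitem{MaZhouRG} W.X. Ma and R.G. Zhou,
{\em Chinese Ann. Math.} B {\bf 23}, 373 (2002).
\bibitem{MaZhouZX} W.X. Ma and Z.X. Zhou,
{\em J. Math. Phys.} {\bf 42}, 4345 (2001).
\bibitem{MF} A.S. Mishchenko and A.T. Fomenko,
{\em Math. USSR-Izv.} {\bf 12}, 371 (1978).
\bibitem{Mokhov} O.I. Mokhov, {\em Math. USSR-Izv.} {\bf 31}, 657 (1988).
\bibitem{MR} J.J. Morales-Ruiz and J.-P. Ramis,
{\em Methods Appl. Anal.} {\bf 8}, 33 (2001).
\bibitem{Nekh} N.N. Nekhoroshev,
{\em Trans. Moscow Math. Soc.} {\bf 26}, 180 (1972).
\bibitem{PY} D.I. Panyushev and O.S. Yakimova, Poisson-commutative subalgebras
and complete integrability on non-regular coadjoint orbits and flag varieties,
arXiv:1902.09221.
\bibitem{Zhou} Z.X. Zhou, Finite dimensional Hamiltonian system related to Lax
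pair with symplectic and cyclic symmetries, arXiv:1107.4391.
\bibitem{Ziglin} S.L. Ziglin, {\em Funct. Anal. Appl.} {\bf 16}, 181 (1982).
\end{thebibliography}

\end{document}
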